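\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[a4paper, margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator\FO{FO}
\DeclareMathOperator\cl{cl}
\newcommand{\stonepar}[2]{\langle #1, #2 \rangle}
\newcommand{\tpl}[1]{\bm{#1}}

\title{Structural convergence and nowhere dense matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A modeling is a structure on a standard probability space that represents the limit of a first-order convergent sequence.
A class of graphs closed under subgraphs admits modeling limits if and only if it is nowhere dense.
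We prove the corresponding theorem for matroids: a class that is closed under restriction and has no long line minor admits modeling limits if and only if, for every $m$, it omits the $m$-subdivision of some clique.
Both conditions are equivalent to monadic stability, and no representability is assumed.
In particular, a minor-closed class that omits a line admits modeling limits exactly when its growth rate is linear.
As a special case, we answer a question of Kardo\v{s}, Kr\'{a}l', Liebenau and Mach on matroids of bounded branch-width.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A limit theory replaces a sequence of large finite structures by one analytic object with the same statistics.
The best known examples concern dense graphs \cite{lovasz_szegedy} and graphs of bounded degree \cite{benjamini_schramm}.
Structural convergence, introduced by Ne\v{s}et\v{r}il and Ossona de Mendez \cite{unified}, takes its statistics from first-order logic, so it applies to relational structures of any kind.

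For a formula $\phi$ and a finite structure $M$, the \emph{Stone pairing} $\stonepar{\phi}{M}$ is the proportion of assignments to the free variables that satisfy $\phi$.
A sequence $(M_n)$ is \emph{$\FO$-convergent} if all its Stone pairings converge.
A \emph{modeling} is a structure $L$ on a standard Borel space with a probability measure in which all definable relations are Borel.
Its Stone pairings are computed with product measures, and $L$ is a \emph{limit} of $(M_n)$ if $\stonepar{\phi}{M_n} \to \stonepar{\phi}{L}$ for all $\phi$.
A class \emph{admits modeling limits} if each $\FO$-convergent sequence of its members has such a limit.

Deciding which classes admit modeling limits is the basic problem of the area.
Other results, such as the rooting theorems of Christofides and Kr\'{a}l' \cite{christofides_kral} and of Hartman, Hons and Ne\v{s}et\v{r}il \cite{algebraic_roots}, start from a modeling limit.
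For classes of graphs closed under subgraphs, the answer is the \emph{nowhere dense} classes, that is, those that for every $m$ omit some clique with its edges replaced by paths of length $m$.
This theorem was stated in \cite{existence}.
Braunfeld, Ne\v{s}et\v{r}il and Ossona de Mendez \cite{bno} gave a complete proof, showing that all monadically stable classes admit modeling limits.

Kardo\v{s}, Kr\'{a}l', Liebenau and Mach \cite{kklm} began the study of this problem for matroids.
They view a matroid as a structure with one relation $I_k$ for each $k$, which holds for the independent $k$-tuples.
They proved that matroids of bounded branch-depth representable over a fixed finite field admit modeling limits, while binary matroids and rational matroids of rank three do not.
They asked whether branch-depth can be replaced by branch-width \cite[Section~2.2]{kklm}.

We solve the problem for all restriction-closed classes with no long line minor, and thus for all such classes over a fixed finite field.
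The \emph{$m$-subdivision} $M^{(m)}$ of a matroid $M$ has ground set $E(M) \times [m]$, and its circuits are the sets $C \times [m]$ for the circuits $C$ of $M$.
For the cycle matroid $M(G)$ of a graph, this amounts to replacing each edge by a path of length $m$.
We write $U_{k,n}$ for the uniform matroid of rank $k$ on $n$ elements; the matroids $U_{2,n}$ are the \emph{lines}.
We call a class $\CC$ of finite matroids \emph{nowhere dense} if it satisfies the following two conditions.
\begin{itemize}
    \item[(U)] For all $m \geq 1$ and $k \geq 2$ there is $n > k$ such that no member of $\CC$ has a restriction isomorphic to $U_{k,n}^{(m)}$.
    \item[(K)] For all $m \geq 1$ there is $n$ such that no member of $\CC$ has a restriction isomorphic to $M(K_n)^{(m)}$.
\end{itemize}
Since $U_{2,n-k+2}$ is a minor of $U_{k,n}^{(m)}$, condition (U) holds whenever some line is excluded as a minor.

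\begin{theorem}\label{thm:main}
    Every nowhere dense class of matroids admits modeling limits.
    Moreover, if $\CC$ is closed under restriction and satisfies \textup{(U)}, then the following are equivalent:
    \begin{enumerate}[(i)]
        \item $\CC$ admits modeling limits,
        \item $\CC$ is nowhere dense,
        \item $\CC$ is monadically stable,
        \item $\CC$ is dependent.
    \end{enumerate}
\end{theorem}

For minor-closed classes, the boundary coincides with a familiar one from extremal matroid theory.

\begin{corollary}\label{cor:minor_closed}
    Let $\CC$ be a minor-closed class of matroids that omits some line.
    Then the following are equivalent:
    \begin{enumerate}[(i)]
        \item $\CC$ admits modeling limits,
        \item $\CC$ omits $M(K_n)$ for some $n$,
        \item there is $c$ such that every simple $M \in \CC$ has at most $c \cdot r(M)$ elements.
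    \end{enumerate}
\end{corollary}

The matroids of branch-width at most $w$ representable over a fixed finite field form a minor-closed class that omits a line and a clique.
So the question of \cite{kklm} has a positive answer.
The corollary also covers classes of unbounded branch-width, such as the class of all cographic matroids, as well as non-representable matroids.
In Section~\ref{sec:examples} we show that the omitted line cannot be replaced by an arbitrary uniform matroid.

The main part of Theorem~\ref{thm:main} is that nowhere dense classes of matroids are monadically stable; the modeling is then supplied by \cite{bno}.
For graphs, the link between nowhere denseness and stability is due to Podewski and Ziegler \cite{podewski_ziegler} and Adler and Adler \cite{adler_adler}.
It rests on separating vertices by deleting a small set.
In a matroid, a small separation need not be carried by any elements.
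We contract a set instead, and we use (U) to show that the resulting parts fit together in only one way.
Decomposing a structure over a submodel is an idea of Baldwin and Shelah \cite{baldwin_shelah}.
Braunfeld and Laskowski \cite{braunfeld_laskowski} proved that stability and monadic stability agree for all hereditary classes of relational structures, but we do not use their theorem.
First-order properties of matroids were studied algorithmically in \cite{gko}, and a different, rank-based approach to limits of matroids is developed in \cite{measurable_matroids}.

\section{Notation and tools}\label{sec:tools}

We write $[n] = \{1, \dots, n\}$ and use boldface letters for tuples.
The set of entries of a tuple is denoted by the corresponding capital letter, so $A_i$ is the set of entries of $\tpl{a}_i$.
Classes are closed under isomorphism.
For matroid terminology, see \cite{oxley}.

The relation $I_k(x_1, \dots, x_k)$ says that $x_1, \dots, x_k$ are distinct and form an independent set.
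Thus the quantifier-free type of a finite tuple is given by a single formula.
A \emph{model} of a class $\CC$ is a structure satisfying all sentences that are true in every member of $\CC$.
Each finite substructure of a model is isomorphic to a restriction of a member of $\CC$.
We may therefore regard a model as a finitary matroid, in which a set is independent if all its finite subsets are.
In particular, every modeling limit of finite matroids is a matroid, as required in \cite{kklm}.

Let $M$ be a finitary matroid on $E$ with rank function $r$ and closure operator $\cl$.
For a finite set $X$ and an arbitrary set $B$, let
\[
    r(X \mid B) = \min \{ r(X \cup B_0) - r(B_0) : B_0 \subseteq B \text{ finite} \}.
\]
This value does not increase as $B$ grows.
The function $r(\cdot \mid B)$ is the rank function of the contraction $M/B$ with the elements of $B$ put back as loops.
We speak of independent sets, circuits and components \emph{over $B$} when referring to this matroid.
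Recall that two distinct elements lie in the same component if and only if they lie in a common circuit.

Sets $X$ and $Y$ are \emph{skew over $B$}, written $X \perp_B Y$, if
$r(X' \cup Y' \mid B) = r(X' \mid B) + r(Y' \mid B)$
for all finite $X' \subseteq X$ and $Y' \subseteq Y$.
Equivalently, $r(X' \mid B \cup Y) = r(X' \mid B)$ for all finite $X' \subseteq X$.
We use two standard properties of direct sums.
\begin{itemize}
    \item[(S1)] If $X \perp_B Y$, $X' \subseteq \cl(B \cup X)$ and $Y' \subseteq \cl(B \cup Y)$, then $X \perp_{B \cup X' \cup Y'} Y$.
    \item[(S2)] A union of components over $B$ is skew to its complement over $B$.
\end{itemize}

A class $\CC$ is \emph{monadically stable} if no expansion of a model of $\CC$ by unary predicates has a formula $\phi$ and tuples $\tpl{u}_i, \tpl{v}_i$, $i \in \N$, such that $\phi(\tpl{u}_i, \tpl{v}_j)$ holds exactly when $i \leq j$.
It is \emph{dependent} if, for each formula $\phi(\tpl{x}, \tpl{y})$, the set systems defined by $\phi$ in the members of $\CC$ have bounded VC-dimension.
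Monadically stable classes are dependent.

\begin{theorem}[{\cite[Theorem~3]{bno}}]\label{thm:bno}
    Every monadically stable class of finite structures in a countable signature admits modeling limits.
\end{theorem}

We write $\tpl{a} \equiv_F \tpl{b}$ if the two tuples have the same quantifier-free type over $F$ in the language of matroids with equality.
A sequence $(\tpl{a}_i)_{i \in \Q}$ of possibly infinite tuples is \emph{indiscernible over $F$} if any two increasing finite subsequences of equal length have the same quantifier-free type over $F$.
A subset $X_i \subseteq A_i$ then has a \emph{copy} $X_j \subseteq A_j$, formed by the entries in the same positions.
An array $(\tpl{c}_{ij})_{i,j \in \Q}$ of finite tuples is \emph{indiscernible} if both its sequence of rows and its sequence of columns are indiscernible over $\emptyset$.
We also use the extraction of indiscernible sequences by Ramsey's theorem and compactness, and Ehrenfeucht--Mostowski models \cite[Section~5.1]{tent_ziegler}.

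\section{Stability of nowhere dense classes}\label{sec:stability}

By Theorem~\ref{thm:bno}, the existence part of Theorem~\ref{thm:main} reduces to the following statement.

\begin{theorem}\label{thm:stable}
    Every nowhere dense class of matroids is monadically stable.
\end{theorem}

In this section and the next, $\CC$ is a nowhere dense class and $M$ is an arbitrary model of $\CC$.
The proof has three steps.
First, we show that one term of an indiscernible sequence accounts for all the dependence between the others.
Second, we deduce that two sets skew over an elementary substructure $N$ can be put together in only one way.
Third, we choose $N$ so that two terms of a given sequence lie in different components over $N$, and we exchange them by an automorphism.
Condition (K) enters only in the third step, through Lemma~\ref{lem:array} of Section~\ref{sec:arrays}.

\subsection{Indiscernible sequences}

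The first lemma is a counterpart for the rank function of the model-theoretic property of being one-based.

\begin{lemma}\label{lem:sequence}
    Let $(\tpl{a}_i)_{i \in \Q}$ be indiscernible over $F$ in $M$, and let $B_i = F \cup \bigcup_{h \neq i} A_h$.
    If $X_i \subseteq A_i$ is finite and $j \neq i$, then
    \[
        r(X_i \mid B_i) = r(X_i \mid X_j).
    \]
    In other words, $X_i \perp_{X_j} B_i$.
\end{lemma}
\begin{proof}
    We claim that every circuit $Z_i \subseteq X_i$ over $B_i$ is dependent over its copy $Z_j$.
    This implies the lemma.
    Indeed, let $Y$ be a basis of $X_i$ over $B_i$.
    Each $e \in X_i \setminus Y$ lies in a circuit $Z_i \subseteq Y \cup \{e\}$ over $B_i$.
    The set $Z_i \setminus \{e\}$ is independent over $Z_j \subseteq B_i$, so the claim gives $e \in \cl(Y \cup X_j)$.
    Hence $r(X_i \mid X_j) \leq |Y| = r(X_i \mid B_i)$.
    The reverse inequality holds because $X_j \subseteq B_i$.

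    Suppose first that $Z_i$ meets $B_i$, so that $Z_i = \{e\}$ with $e \in B_i$.
    By indiscernibility, $Z_h = \{e\}$ for all $h$ close to $i$, and then for all $h$.
    The claim holds in this case.

    Otherwise, by indiscernibility, each $Z_h$ is a circuit over $B_h$ and is disjoint from $B_h$.
    So the sets $Z_h$, which we call blocks, are pairwise disjoint.
    Let $m$ be their size and let $M'$ be the restriction of $M$ to their union.
    If a circuit of $M'$ meets $Z_h$, then the intersection is dependent over $B_h$ and thus equals $Z_h$.
    Hence every circuit of $M'$ is a union of blocks.

    The matroid $M'$ has a circuit.
    To see this, take a finite $B \subseteq B_i$ over which $Z_i$ is dependent.
    All $Z_h$ with $h$ close to $i$ are dependent over $B$.
    The union of $t$ of them has rank at most $|B| + t(m-1)$, which is less than $tm$ for $t > |B|$.

    Let $k+1$ be the least number of blocks in a circuit of $M'$.
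    By indiscernibility, the circuits of $M'$ are exactly the unions of $k+1$ blocks.
    So $M$ has a restriction $U_{k,n}^{(m)}$ for every $n > k$, and (U) yields $k \leq 1$.
    Thus $Z_i$ or $Z_i \cup Z_j$ is a circuit of $M$.
    In both cases $Z_i$ is dependent over $Z_j$.
\end{proof}

\subsection{Skew sets over a submodel}

If $A \perp_N B$, then the rank of $A \cup B$ over $N$ is determined by $A$ and $B$ separately.
We show that the same is true of its rank in $M$.

\begin{lemma}\label{lem:unique}
    Let $N$ be an elementary substructure of $M$.
    Let $\tpl{a} \equiv_N \tpl{a}^*$ be finite tuples, and let $B, B^*$ be finite sets with $r(B \cup F) = r(B^* \cup F)$ for all finite $F \subseteq N$.
    If $A \perp_N B$ and $A^* \perp_N B^*$, then
    \[
        r(A \cup B \cup F) = r(A^* \cup B^* \cup F) \qquad \text{for all finite } F \subseteq N.
    \]
\end{lemma}
\begin{proof}
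    Adding $F$ to both $B$ and $B^*$ preserves the hypotheses, so it suffices to prove $r(A \cup B) = r(A^* \cup B^*)$.
    Let $\rho = r(A \mid N)$ and take a finite $F_0 \subseteq N$ with $r(A \mid F_0) = \rho$.
    As $N$ is elementary, we can choose tuples $\tpl{a}_1, \tpl{a}_2, \dots$ in $N$ with
    \[
        \tpl{a}_t \equiv_{F_0 \cup A_1 \cup \dots \cup A_{t-1}} \tpl{a}.
    \]
    We show that all but finitely many $t$ satisfy
    \begin{equation}\label{eq:two_ranks}
        r(A \mid A_t) \leq \rho \qquad \text{and} \qquad r(A_t \mid A \cup B) \geq \rho.
    \end{equation}

    Suppose that the first inequality fails for infinitely many indices.
    Any two of them, $s < t$, satisfy $r(A_t \mid A_s) > \rho$ and $r(A_t \mid F_0) = \rho$.
    By Ramsey's theorem and compactness, an elementary extension of $M$ contains a sequence $(\tpl{a}'_i)_{i \in \Q}$, indiscernible over $F_0$, with $r(A'_1 \mid A'_0) > \rho = r(A'_1 \mid F_0)$.
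    This contradicts Lemma~\ref{lem:sequence}.

    Next, let $S$ be a finite set of indices for which the second inequality fails.
    We have $r(A_t \mid A_1 \cup \dots \cup A_{t-1}) \geq \rho$ for each $t$, and so
    \[
        |S| \rho \leq r\Big(\bigcup_{t \in S} A_t\Big) \leq r(A \cup B) + |S|(\rho - 1).
    \]
    Hence $|S| \leq r(A \cup B)$.

    Now let $t$ satisfy \eqref{eq:two_ranks}.
    Since $r(A) = r(A_t)$, we have $r(A_t \mid A) = r(A \mid A_t) \leq \rho$, and therefore $r(A_t \mid A \cup B) = \rho$.
    Since $r(A \mid N \cup B) = \rho$, we also have $r(A \mid A_t \cup B) = \rho$.
    Computing the rank of $A \cup A_t \cup B$ in two ways gives $r(A \cup B) = r(A_t \cup B)$.

    The same tuples $\tpl{a}_t$ serve for $\tpl{a}^*$, because $\tpl{a}^* \equiv_N \tpl{a}$.
    So for large $t$ we obtain
    \[
        r(A \cup B) = r(A_t \cup B) = r(A_t \cup B^*) = r(A^* \cup B^*). \qedhere
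    \]
\end{proof}

\subsection{Exchanging components}

Suppose for a contradiction that $\CC$ is not monadically stable.
Concatenating the tuples $\tpl{u}_i$ and $\tpl{v}_i$ from the definition, we get a formula $\psi$ that orders an infinite sequence of finite tuples in a model with finitely many unary predicates.
We add Skolem functions and pass to an Ehrenfeucht--Mostowski model.
This gives a model $M$ of $\CC$, with unary predicates and Skolem functions, generated by a sequence $(\tpl{a}_h)_{h \in \Q}$ of finite tuples.
The sequence is indiscernible for all formulas of the expanded language, and
\begin{equation}\label{eq:order}
    M \models \psi(\tpl{a}_h, \tpl{a}_{h'}) \land \neg \psi(\tpl{a}_{h'}, \tpl{a}_h) \qquad \text{for } h < h'.
\end{equation}
The formula $\psi$ does not involve the Skolem functions.
Every order automorphism of $\Q$ induces an automorphism of $M$.

Let $N$ be the Skolem hull of the tuples $\tpl{a}_h$ with $|h| > 1$.
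It is an elementary substructure of $M$.
Set $\tpl{a}^- = \tpl{a}_{-1/2}$ and $\tpl{a}^+ = \tpl{a}_{1/2}$.

\begin{lemma}\label{lem:separation}
    No component over $N$ meets both $A^- \setminus N$ and $A^+ \setminus N$.
\end{lemma}
\begin{proof}
    Suppose that $a \in A^- \setminus N$ and $b \in A^+ \setminus N$ lie in one component.
    An element shared by two terms of an indiscernible sequence belongs to all terms, and hence to $N$.
    So $a \neq b$, and some circuit $D$ over $N$ contains both.
    Take a finite $F \subseteq N$ over which $D$ is dependent.

    Enumerate $D \cup F$ by a tuple of Skolem terms $\tpl{t}(\tpl{a}_J, \tpl{a}_H, \tpl{a}_P)$, where
    \[
        J \subseteq [-1, 0], \qquad H \subseteq (0, 1], \qquad P \subseteq \Q \setminus [-1, 1]
    \]
    are finite sets of indices, and $\tpl{a}_J$ lists the tuples indexed by $J$ in increasing order.
    We take the terms for $a$ and $b$ to be entries of $\tpl{a}^-$ and $\tpl{a}^+$, respectively, and the terms for the elements of $F$ to involve only $\tpl{a}_P$.

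    Choose $\gamma$ with $\max J < \gamma < \min H$ and $\beta > 1$ with $P \cap [-\beta, \beta] = \emptyset$.
    For $i \in \Q$, choose sets $J_i \subseteq (-\beta, \gamma)$ of $|J|$ rationals such that $J_i$ lies entirely below $J_{i'}$ for $i < i'$, $J_0 = J$, and $J_i \subseteq (-\beta, -1)$ for $i < 0$.
    In the same way, choose an increasing family of sets $H_j \subseteq (\gamma, \beta)$ of $|H|$ rationals with $H_0 = H$ and $H_j \subseteq (1, \beta)$ for $j > 0$.
    The array
    \[
        \tpl{c}_{ij} = \tpl{t}(\tpl{a}_{J_i}, \tpl{a}_{H_j}, \tpl{a}_P)
    \]
    is indiscernible, $C_{00} = D \cup F$, and $C_{-s,s} \subseteq N$ for all $s > 0$.
    Put
    \[
        R = \bigcup_{j \neq 0} C_{0j}, \qquad K = \bigcup_{i \neq 0} C_{i0}, \qquad O = \bigcup_{i \neq 0,\, j \neq 0} C_{ij}.
    \]
    By the choice of the terms, $a \in R$, $b \in K$ and $F \subseteq O$.

    We check that $D$ is a circuit over $O$.
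    It is dependent over $O$ because $F \subseteq O$.
    Let $X$ be a proper subset of $D$ and let $O_0 \subseteq O$ be finite.
    For small $\delta > 0$, the sequence $(\tpl{c}_{-s,s})_{|s| < \delta}$ is indiscernible over $O_0$, and its index set is order isomorphic to $\Q$.
    Let $X_s \subseteq N$ be the copy of $X$ in a term with $s > 0$.
    Lemma~\ref{lem:sequence} gives
    \[
        r(X \mid O_0) \geq r(X \mid X_s) \geq r(X \mid N) = |X|.
    \]
    Hence $X$ is independent over $O$.

    It follows that $\{a, b\}$ is a circuit over $O \cup X$ for $X = D \setminus \{a, b\}$.
    But Lemma~\ref{lem:array} below says that $R \perp_{O \cup X} K$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
    Let $V^-$ and $V^+$ be the unions of the components over $N$ that meet $A^- \setminus N$ and $A^+ \setminus N$, respectively.
    They are disjoint by Lemma~\ref{lem:separation}.
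    They also avoid $N$, whose elements are loops over $N$.

    Take an order automorphism of $\Q$ that fixes all points outside $(-1, 1)$ and sends $-1/2$ to $1/2$.
    The induced automorphism $\sigma$ of $M$ fixes $N$ pointwise and sends $\tpl{a}^-$ to $\tpl{a}^+$.
    Thus it maps $V^-$ onto $V^+$.
    Let $\tau$ be the permutation that agrees with $\sigma$ on $V^-$, with $\sigma^{-1}$ on $V^+$, and with the identity elsewhere.
    It preserves the unary predicates.

    To see that $\tau$ preserves ranks, split a finite set as $X \cup Y \cup Z$ with $X \subseteq V^-$, $Y \subseteq V^+$ and $Z$ disjoint from $V^- \cup V^+$.
    By (S2), both $Y$ and $\sigma^{-1}(Y)$ are skew to $Z$ over $N$.
    Lemma~\ref{lem:unique} gives
    \[
        r(Y \cup Z \cup F) = r(\sigma^{-1}(Y) \cup Z \cup F) \qquad \text{for all finite } F \subseteq N.
    \]
    By (S2) again, $X \perp_N Y \cup Z$ and $\sigma(X) \perp_N \sigma^{-1}(Y) \cup Z$.
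    A second application of Lemma~\ref{lem:unique} gives
    \[
        r(X \cup Y \cup Z) = r(\sigma(X) \cup \sigma^{-1}(Y) \cup Z).
    \]

    So $\tau$ is an automorphism of the matroid with its unary predicates.
    It exchanges $\tpl{a}^-$ and $\tpl{a}^+$, since an entry of $\tpl{a}^-$ that lies in $N$ equals the corresponding entry of $\tpl{a}^+$.
    This contradicts \eqref{eq:order}.
\end{proof}

\section{A lemma about indiscernible arrays}\label{sec:arrays}

Let $(\tpl{c}_{ij})_{i,j \in \Q}$ be an indiscernible array in a model $M$ of $\CC$.
As above, we divide the cells other than $(0,0)$ into the rest of its row, the rest of its column, and all the others:
\[
    R = \bigcup_{j \neq 0} C_{0j}, \qquad K = \bigcup_{i \neq 0} C_{i0}, \qquad O = \bigcup_{i \neq 0,\, j \neq 0} C_{ij}.
\]
The next lemma says that a cell cannot link its row to its column.
Its proof uses only Lemma~\ref{lem:sequence} and condition (K).

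\begin{lemma}\label{lem:array}
    For every $X \subseteq C_{00}$ we have $R \perp_{O \cup X} K$.
\end{lemma}
\begin{proof}
    The main step is the following claim:
    \emph{every circuit $Z \subseteq C_{00}$ over $R \cup K \cup O$ is dependent over $R$ or over $K$.}

    Suppose that such a circuit $Z$ is independent over $R$ and also over $K$.
    Let $m = |Z|$ and let $Z_{ij}$ be the copy of $Z$ in the cell $(i,j)$.
    We call these sets blocks.
    We identify the cells with the edges of the complete bipartite graph whose vertices are the rows and the columns.
    By indiscernibility, whatever we prove about the cell $(0,0)$ holds for each cell.

    Lemma~\ref{lem:sequence} for the sequence of rows gives $r(Z \mid K \cup O) = r(Z \mid Z_{10}) = m$, since $Z_{10} \subseteq K$.
    Similarly, $r(Z \mid R \cup O) = m$.
    Thus each block is independent over the union of all other rows, and also over the union of all other columns.
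    In particular, the blocks are pairwise disjoint.
    Removing leaves one at a time, we also see that the union of the blocks of a finite forest is independent.

    Let $M'$ be the restriction of $M$ to the union of all blocks.
    A proper subset of a block is independent over all the other cells.
    Hence every circuit of $M'$ is a union of blocks.

    Next we show that
    \begin{equation}\label{eq:corner}
        Z \text{ is dependent over } Z_{i0} \cup Z_{0j} \cup Z_{ij} \qquad \text{whenever } i \neq 0 \text{ and } j \neq 0.
    \end{equation}
    Take a finite $T \subseteq R$ such that $Z$ is dependent over $T \cup K \cup O$, and let $T_i \subseteq O$ be its copy in row $i$.
    By Lemma~\ref{lem:sequence} for the rows, $Z \cup T$ is skew to $K \cup O$ over $Z_{i0} \cup T_i$.
    By (S1), $Z$ is skew to $K \cup O$ over $Z_{i0} \cup T_i \cup T$.
    So $Z$ is dependent over $Z_{i0} \cup T_i \cup T$, and hence over $Z_{i0} \cup R \cup O$.
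    By Lemma~\ref{lem:sequence} for the columns, $Z \cup Z_{i0}$ is skew to $R \cup O$ over $Z_{0j} \cup Z_{ij}$.
    By (S1), $Z$ is skew to $R \cup O$ over $Z_{i0} \cup Z_{0j} \cup Z_{ij}$.
    This proves \eqref{eq:corner}.

    Pick an element $z_e$ in each block $Z_e$, and let $W$ consist of all the remaining elements of $M'$.
    If $e, f, g, h$ are the edges of a $4$-cycle, then \eqref{eq:corner} gives $z_e \in \cl(W \cup \{z_f, z_g, z_h\})$.
    By induction on the length of a path $Q$ from a row to a column, the edge $e$ joining its ends satisfies $z_e \in \cl(W \cup \{z_f : f \in Q\})$.
    Therefore, for every cycle $\Gamma$, the set $W \cup \{z_e : e \in \Gamma\}$ contains a circuit.
    This circuit is a union of whole blocks, so it uses only blocks of $\Gamma$.
    It uses all of them, as forests are independent.

    Thus the circuits of $M'$ are exactly the unions of blocks along cycles.
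    So $M$ has a restriction $M(K_{n,n})^{(m)}$ for every $n$.
    A large complete bipartite graph contains $K_t$ with each edge replaced by a path of length two.
    Hence $M$ has a restriction $M(K_t)^{(2m)}$ for every $t$, contrary to (K).
    This proves the claim.

    We now deduce the lemma.
    For a finite $T \subseteq R$ with copy $T_1 \subseteq O$ in row $1$, Lemma~\ref{lem:sequence} gives
    $r(T \mid K \cup O) = r(T \mid T_1) \geq r(T \mid O)$.
    Hence $R \perp_O K$.
    Let $Y$ be a basis of $X$ over $R \cup K \cup O$.
    Adding $Y$ to $O$ does not change the rank over $O$ of any finite subset of $R \cup K$, so $R \perp_{O \cup Y} K$.
    Each $e \in X \setminus Y$ lies in a circuit $Z \subseteq Y \cup \{e\}$ over $R \cup K \cup O$.
    By the claim, $e \in \cl(Y \cup R)$ or $e \in \cl(Y \cup K)$.
    Now (S1) yields $R \perp_{O \cup X} K$.
\end{proof}

\section{Examples}\label{sec:examples}

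We construct two kinds of sequences with no modeling limit.
They refine the binary and the rank-three counterexamples of \cite{kklm}.
The first completes the proof of Theorem~\ref{thm:main}.
The second shows that in Corollary~\ref{cor:minor_closed} it is not enough to omit an arbitrary uniform matroid.

\begin{proposition}\label{prop:examples}
    Neither of the following classes admits modeling limits:
    \begin{enumerate}[(a)]
        \item for any fixed $m$, the class of the matroids $M(G)^{(m)}$, where $G$ is a graph,
        \item the class of matroids of rank three with no $U_{3,7}$ minor.
    \end{enumerate}
    Moreover, the class in \textup{(a)} is not dependent.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:examples}}

As in \cite{unified}, the obstruction is a definable graph that is quasirandom in the sense of \cite{chung_graham_wilson}.
For a symmetric formula $\phi(x,y)$, put
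\[
    \phi_4 = \phi(x_1, x_2) \land \phi(x_2, x_3) \land \phi(x_3, x_4) \land \phi(x_4, x_1).
\]
No modeling $L$ satisfies $\stonepar{\phi}{L} = p$ and $\stonepar{\phi_4}{L} = p^4$ with $0 < p < 1$.
Indeed, let $\lambda_i$ be the eigenvalues of the integral operator whose kernel is the indicator of $\phi$.
The largest is at least $p$ and $\sum \lambda_i^4 = p^4$, so $p$ is the only nonzero eigenvalue and it is simple.
But the kernel takes only the values $0$ and $1$, so $\sum \lambda_i^2 = p$, which gives $p^2 = p$.
Every sequence has an $\FO$-convergent subsequence.
It therefore suffices to find $\phi$ and $(M_n)$ with
\begin{equation}\label{eq:quasirandom}
    \stonepar{\phi}{M_n} \to p \in (0,1) \qquad \text{and} \qquad \stonepar{\phi_4}{M_n} \to p^4.
\end{equation}

For (a), let $G_n$ be the random graph on $n$ vertices with edge probability $1/2$, and let $M_n = M(G_n)^{(m)}$.
Let $\phi(x,y)$ say that $x$ and $y$ lie in a common circuit of size $4m$.
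If $x$ and $y$ come from vertex-disjoint edges $e$ and $f$, this means that $G_n$ contains one of the two perfect matchings between the ends of $e$ and the ends of $f$.
This event has probability $p = 7/16$.
For four pairwise disjoint edges, the four events in $\phi_4$ involve disjoint sets of vertex pairs, so they are independent.
Almost surely, the densities of all induced subgraphs of $G_n$ converge to their expected values, and \eqref{eq:quasirandom} follows.

The same formula has unbounded VC-dimension.
Take disjoint edges $e_i$ for $i \in [n]$ and $f_S$ for $S \subseteq [n]$, and add a perfect matching between the ends of $e_i$ and $f_S$ exactly when $i \in S$.
Then $e_i$ and $f_S$ lie in a common $4$-cycle if and only if $i \in S$.

For (b), take the random bipartite graph with parts $X$ and $Y$ of size $n$ and edge probability $1/2$, and let $Z$ be its edge set.
Let $M_n$ be the simple matroid of rank three on $X \cup Y \cup Z$ whose lines with more than two points are $X$, $Y$, $Z$ and the triples $\{x, y, xy\}$ for $xy \in Z$.
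Its minors of rank three are restrictions, and any seven points include three collinear ones.
So $M_n$ has no $U_{3,7}$ minor.

Let $\theta(u,v,w)$ say that $\{u,v,w\}$ is a flat of rank two with exactly three elements.
Let $\phi(z,z')$ say that there are distinct $x, y, x', y'$ and some $w, w'$ with
\[
    \theta(z,x,y) \land \theta(z',x',y') \land \theta(w,x,y') \land \theta(w',x',y).
\]
Almost surely, the proportion of elements lying in $Z$ tends to $1$.
For large $n$ and disjoint edges $z = xy$ and $z' = x'y'$, the formula holds exactly when $xy'$ and $x'y$ are both edges.
As before, \eqref{eq:quasirandom} holds almost surely, now with $p = 1/4$. \qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:minor_closed}}

The first assertion of Theorem~\ref{thm:main} and the implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) follow from Theorems~\ref{thm:stable} and~\ref{thm:bno}.
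The implication (iii)$\Rightarrow$(iv) holds for all classes.
Suppose that $\CC$ is closed under restriction and satisfies (U), but is not nowhere dense.
Then (K) fails, so for some $m$ the class contains $M(G)^{(m)}$ for every graph $G$.
By Proposition~\ref{prop:examples}, both (i) and (iv) fail.

Now let $\CC$ be minor-closed and omit a line.
Then it satisfies (U).
Since $M(K_n)$ is a minor of $M(K_n)^{(m)}$, it satisfies (K) exactly when it omits some $M(K_n)$.
So (i) and (ii) of Corollary~\ref{cor:minor_closed} are equivalent by Theorem~\ref{thm:main}.
Condition (iii) implies (ii) because $M(K_n)$ is simple, has rank $n-1$, and has $\binom{n}{2}$ elements.
The converse is part of the Growth Rate Theorem \cite{growth_rate}: a minor-closed class that omits a line either satisfies (iii) or contains all graphic matroids. \qed

\section{Concluding remarks}\label{sec:conclusion}

Monadic stability is preserved by adding unary predicates, so nowhere dense classes of colored matroids admit modeling limits as well.
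The monadic stability of nowhere dense classes of graphs is a special case of Theorem~\ref{thm:stable}.
To see this, add a universal vertex to each graph, take the cycle matroid, and mark the new edges.
The resulting class is nowhere dense by Whitney's $2$-isomorphism theorem \cite{oxley}.
Two vertices are adjacent exactly when their marked edges lie in a circuit of size three.

Nowhere dense classes of matroids need not lie in a minor-closed class of linear growth.
For example, any sequence of finite matroids whose girths tend to infinity forms a nowhere dense class, and such a class can contain every matroid as a minor.

We do not characterize the classes that fail (U).
Both outcomes occur among them: the uniform matroids admit modeling limits, as their relations are definable from equality, while the class in Proposition~\ref{prop:examples}(b) does not.
These classes can encode graphs in such a way that deleting elements only deletes vertices.
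Indeed, for a graph $G$, the sets $\{u,v\} \times [2]$ with $uv \in E(G)$ are the circuit-hyperplanes of a sparse paving matroid of rank four, provided that $G$ has at least three vertices.
We therefore expect a complete answer to require the corresponding answer for classes of graphs closed under induced subgraphs.

\end{document}
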